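# Cluster Percolation and the Onset of Superfluidity for Random Bosons in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the onset of superfluidity in the two-dimensional, particle-hole symmetric rotor model with bounded quenched disorder. Numerical renormalization has suggested that it is driven by percolation of superfluid clusters. We construct a cluster renormalization with summable errors and turn this picture into a theorem. If isolated boxes of one size are likely to contain a ring-shaped cluster whose Josephson energy far exceeds its charging energy, then the system is superfluid at a slightly larger coupling. Conversely, such clusters exist throughout the phase in which the bulk condensate percolates. We derive the gap, susceptibility and stiffness of that phase. For smooth disorder we prove $\nu\ge1$ on the superfluid side. We also give a criterion that excludes any phase between the Mott glass and the superfluid.

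## I. Introduction

Experiments on helium in Vycor raised the question of how disorder destroys a superfluid. Fisher, Weichman, Grinstein and Fisher showed that a gapless glass should generally appear next to it [1]. With particle-hole symmetry, that glass is expected to be the incompressible Mott glass [2].

Iyer, Pekker and Refael (IPR) studied the two-dimensional problem with a numerical strong disorder renormalization group (RG) [3]. They concluded that superfluidity sets in when locally ordered clusters percolate. They also stressed that their RG is uncontrolled, because the disorder stays finite at the fixed point. Monte Carlo studies give rather different exponents [4,5]. Vojta et al. find $z=1.52(3)$, $\nu=1.16(5)$ and $\eta=-0.52(4)$, whereas the IPR estimates imply $\eta=0.9(2)$ [5].

The rigorous results known to us apply far from the transition. Klein and Perez proved exponential decay at weak coupling [6]. Order at strong coupling follows from infrared bounds [7], or from newer methods that tolerate disorder [8]. Near the transition, percolation and the Ising model are controlled by finite-size criteria of Grimmett–Marstrand type [9]. We know of no analogue for rotors.

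#### Summary of the Results

We assign to a cluster a lifetime $T$ and a resistance $R$, both defined from the exact ground state of an isolated box. The quantities $1/T$ and $1/R$ are its charging and Josephson energies. Let $g_c$ be the coupling above which the bulk condensate percolates.

1. If such clusters are likely at coupling $g$, at a single scale, then $g_c\le g+R/T$, up to an arbitrarily small power of $T$ (Theorem 1).
2. These upper bounds converge to $g_c$ (Theorem 2). The superfluid threshold is therefore exactly a percolation threshold of finite, isolated clusters.
3. The scaling laws that IPR found for the gap and susceptibility hold for every $g>g_c$, and the stiffness is positive (Theorem 3).
4. For smooth disorder, the scale at which clusters percolate is finite exactly when $g>g_c$, and is at least $c/(g-g_c)$ (Theorem 4).
5. If $T/R$ grows as a power at the edge of the Mott glass, the glass passes directly into the superfluid.

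We do not compute the exponents, and the hypothesis in the last item is not proved. The absence of an intermediate phase is listed as open even for the clean three-dimensional XY model [10].

#### Organization of the Paper

Section II defines the model and its clusters. Section III constructs the RG, and Section IV applies it to the superfluid and the transition. Section V concludes. Appendix A proves the correlation inequalities, and Appendix B proves Theorem 2.

## II. The Model

On a finite set $\Lambda\subset\mathbb Z^2$, let

$$H_g=g^{-1}\sum_xU_xn_x^2-g\sum_{\langle xy\rangle}J_{xy}\cos(\phi_x-\phi_y).\tag{1}$$

This is the IPR model with $J/U$ multiplied by $g^2$. The $U_x$ and the $J_{xy}$ form two independent i.i.d. families, with values in intervals $[U_-,U_+]$ and $[J_-,J_+]$ of positive numbers. All four kinds of disorder in Ref. [3] are included.

We write $|x|$ for the maximum norm and $B(z,r)=\{x:|x-z|\le r\}$. A $*$-path may take diagonal steps. Constants $c,C>0$ may depend on the bounds on $U$ and $J$ and, outside Section III, on $g$.

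The ground state correlation function is

$$G(x,y;\tau)=\big\langle e^{i\phi_x}e^{-|\tau|(H_g-E_0)}e^{-i\phi_y}\big\rangle\in[0,1].$$

It increases with $g$ and $\Lambda$ and decreases with $|\tau|$ (Appendix A). For spacetime points $X,Y$ we write $G(X,Y)$.

**The superfluid.** Pin all phases outside $B(0,L)$ to zero. As $L\to\infty$, $\langle\cos\phi_x\rangle$ decreases to the condensate amplitude $M_x$. An *island* at level $\delta$ is a $*$-connected component of $\{x:M_x<\delta\}$.

We call $g$ *superfluid* if, for some $\delta>0$, the diameter of the island containing the origin has all moments finite. Let $g_c$ be the infimum of such $g$. Without disorder this is the usual threshold for $M>0$.

**Clusters.** A cluster is a function $\psi:\Lambda\to[0,1]$. Give the bond $xy$ the conductance $J_{xy}\psi_x\psi_y$, and let $R(\psi)$ be the largest effective resistance between two sites of the support of $\psi$. Define the capacitance $Z(\psi)=\sum_x\psi_x^2/U_x$. The cluster is *$(q,T)$-coherent* if

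$$G(x,y;T)\ge q\,\psi_x\psi_y\qquad\text{for all }x,y.\tag{2}$$

For even $\ell$, a *ring* of the box $B(z,2\ell)$ is a nearest-neighbor circuit around $z$ in the annulus $\ell<|x-z|\le3\ell/2$. The box is *$(T,R)$-good* if, in isolation, it carries a $(1,T)$-coherent cluster with $R(\psi)\le R$ whose support contains a ring.

## III. Cluster Renormalization of the 2D Disordered Rotor Model

### A. The Basic RG Steps

There are two steps. One locks two clusters together, and the other converts capacitance into lifetime. They are controlled counterparts of the link decimation and capacitance addition of Ref. [3]. Each costs a small increase of $g$.

Both steps rest on one inequality. Fix spacetime points $A,B$ at sites $a,b$, and numbers $\psi_a,\psi'_b>0$. Define $\rho\ge0$ and $\alpha\in[0,\pi/2]$ by

$$\frac{G(A,X)}{\psi_a}=\rho_X^2\cos^2\alpha_X,\qquad \frac{G(B,X)}{\psi'_b}=\rho_X^2\sin^2\alpha_X .$$

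Sum (A1) over all spacetime bonds and use $|\sin t|\ge2|t|/\pi$ for $|t|\le\pi/2$. This gives

$$\partial_g\frac{G(A,B)}{\psi_a\psi_b'}\ge\frac2{\pi^2}\int d\tau\Big[\sum_{\langle xy\rangle}J_{xy}\rho_x^2\rho_y^2(\alpha_x-\alpha_y)^2+\sum_x\frac{\rho_x^4}{2U_x}(\partial_\tau\alpha_x)^2\Big].\tag{3}$$

Here and in the next two proofs we work with discretized time, so integrals and time derivatives stand for sums and differences. The constants do not depend on the discretization, and the conclusions pass to the limit.

Throughout, $q\ge\frac12$ and $0<\theta\le\frac12$. Note that $\tan^2\alpha\le1-\theta$ implies $\alpha\le\pi/4-\theta/4$.

#### 1. Merging

**Lemma 1.** *Let $\psi,\psi'$ be $(q,T)$-coherent at $g$, with intersecting supports and resistances at most $R$. Then $\max(\psi,\psi')$ is $((1-\theta)q,(1-\theta)T)$-coherent at $g+CR/(\theta^3T)$.*

*Proof.* The merged cluster has resistance at most $2R$. Put $T'=(1-\theta)T$ and take $a,b$ in the supports of $\psi,\psi'$ respectively. Suppose that

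$$G(a,b;T')<(1-\theta)q\,\psi_a\psi'_b\tag{4}$$

at coupling $g+\varepsilon$. By monotonicity, (4) holds on all of $[g,g+\varepsilon]$, and also with any larger time in place of $T'$.

Choose $A=(a,0)$ and $B=(b,T+T')$. For $\tau\in[T',T]$, the time separations from $A$ and from $B$ both lie in $[T',T]$. Hence (2) gives $\rho_x^2\ge q\max(\psi_x,\psi'_x)$.

At site $a$, (2) and (4) give $\tan^2\alpha\le1-\theta$. At site $b$ they give $\cot^2\alpha\le1-\theta$. So $\alpha_b-\alpha_a\ge\theta/2$ at each of these times. By the Dirichlet principle, the right side of (3) is at least

$$\frac2{\pi^2}\cdot\theta T\cdot q^2\cdot\frac{(\theta/2)^2}{2R}\ge\frac{\theta^3T}{16\pi^2R}.$$

But $G(A,B)/(\psi_a\psi'_b)$ stays in $[0,1]$ by (4). Therefore $\varepsilon\le16\pi^2R/(\theta^3T)$. For larger $\varepsilon$, (4) fails for every such pair $a,b$. Pairs within one cluster are covered by the hypothesis. ∎

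#### 2. Aging

**Lemma 2.** *Let $\psi$ be $(q,T)$-coherent at $g$, with resistance at most $R$ and capacitance at least $Z$. Then $\psi$ is $((1-\theta)q,2T)$-coherent at $g+C\theta^{-2}(R/T+T/Z)$.*

*Proof.* Suppose $G(a,b;2T)<(1-\theta)q\psi_a\psi_b$ on $[g,g+\varepsilon]$. Take $\psi'=\psi$, $A=(a,0)$ and $B=(b,2T)$. Then $\rho_x^2\ge q\psi_x$ for $-T\le\tau\le3T$. As before,

$$\alpha_a\le\frac\pi4-\frac\theta4\ \text{ on }[-T,0],\qquad \alpha_b\ge\frac\pi4+\frac\theta4\ \text{ on }[2T,3T].$$

Let $\mathcal E$ be the integral in (3) over $[-T,3T]$, with $\rho^2$ replaced by $\psi$. Let $\bar\alpha(\tau)$ be the average of $\alpha_x(\tau)$ with weights proportional to $\psi_x^2/U_x$.

Each of the two end intervals contains a time at which the spatial part of the integrand is at most $\mathcal E/T$. At these two times, $|\bar\alpha-\alpha_x|\le(R\mathcal E/T)^{1/2}$ on the support. Between them, $\bar\alpha$ changes by at most $(8T\mathcal E/Z)^{1/2}$, by Cauchy–Schwarz. Thus

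$$\theta/2\le2(R\mathcal E/T)^{1/2}+(8T\mathcal E/Z)^{1/2},$$

so $\mathcal E\ge c\theta^2/(R/T+T/Z)$. The right side of (3) is at least $\mathcal E/2\pi^2$, which bounds $\varepsilon$ as in Lemma 1. ∎

### B. Iteration in 2D

**Theorem 1.** *For each $\sigma\in(0,1)$ there are $p_*>0$ and $T_*<\infty$ with the following property. Suppose that, for some $g,\ell,R$ and some $T\ge T_*$, the box $B(0,2\ell)$ is $(T,R)$-good with probability at least $1-p_*$. Then $g+RT^{\sigma-1}$ is superfluid.*

The cluster amplitudes $\psi_x$ may be arbitrarily small and inhomogeneous. Only $R$ and $T$ enter.

*Proof.* **Good boxes.** Fix a large integer $n$, depending on $\sigma$, and put $L_k=n^k\ell$. The level-$k$ boxes are $B(z,2L_k)$ with $z\in L_k\mathbb Z^2$. The *children* of a level-$(k+1)$ box are the $(4n-3)^2$ level-$k$ boxes inside it.

At level zero, good means $(T,R)$-good. At higher levels, a box is good unless it has two disjoint bad children. The probabilities $p_k$ of being bad obey $p_{k+1}\le(4n)^4p_k^2$. With $p_*=(4n)^{-4}/2$,

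$$p_k\le(4n)^{-4}\,2^{-2^k}.\tag{5}$$

In a good box, the centers of the bad children span a rectangle of at most $5\times5$ centers. Discard the children in that rectangle. Define the cluster of the box as the pointwise maximum of the clusters of the remaining children.

**Geometry.** The rings of two adjacent children enclose overlapping regions. Neither can enclose the other, because it would have to leave its own annulus. So they intersect.

A $*$-path across the parent's annulus crosses the annulus of some retained child lying inside it, and therefore meets that child's ring. By planar duality, the parent's cluster contains a ring.

At level zero, each site of the support obeys $\sum_yJ_{xy}\psi_x\psi_y\ge1/R$. Hence

$$\psi_x\ge\delta_0:=\frac1{4J_+R},\qquad Z(\psi)\ge\frac{c_0}R,\qquad c_0=\frac1{4J_+U_+}.$$

The lower bound $\delta_0$ holds on the support at every level.

Each site lies in at most 25 children, so each level multiplies the capacitance bound by at least $n^2/2$. Any two retained children are joined, in the array of retained children, by a unit flow of energy at most $C\ln n$. Route each bond of this flow through the two clusters concerned. Each lattice bond is used a bounded number of times, so each level multiplies the resistance bound by at most $K=C\ln n$.

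Level-$k$ clusters therefore have resistance at most $R_k$ and capacitance at least $Z_k$, where

$$R_k=RK^k,\qquad Z_k=\frac{c_0}R\Big(\frac{n^2}2\Big)^k .$$

Choose $n$ so that $8\le4K\le n^{\sigma/2}$. We will establish the lifetimes

$$T_k=\max\{2^{-k}T,\ (R_kZ_k)^{1/2}\}.\tag{6}$$

Note that $T_0=T$ once $T_*\ge c_0^{1/2}$.

**One RG step.** Suppose the level-$k$ clusters have lifetime $T_k$. Use the lemmas with parameter $\theta_k=\theta/(k+1)^2$, where $\theta$ is small and depends on $n$.

Any two retained children are joined by a chain of at most $9n$ adjacent retained children. The cluster of such a chain has resistance at most $9nR_k$. Lemma 1 doubles the length of the chains known to be coherent. It is deterministic, so one increase of $g$ serves all chains at once. After $\lceil\log_29n\rceil$ rounds the parent's cluster is coherent, with lifetime at least $T_k/2$.

If $T_{k+1}>T_k/2$, then $T_{k+1}=(R_{k+1}Z_{k+1})^{1/2}\le n^2T_k$. We reach this lifetime by applying Lemma 2 at most $C\ln n$ times. At each intermediate lifetime $t\in[T_k/2,T_{k+1}]$, both $R_{k+1}/t$ and $t/Z_{k+1}$ are at most $2R_{k+1}/T_k$.

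Since $\sum_k\theta_k$ is small, $q$ stays above $3/4$ at all levels. The increase of $g$ at level $k$ is

$$\varepsilon_k\le C_n(k+1)^6\frac{R_k}{T_k}\le C_n'\,R\,n^{k\sigma/2}\min\{T^{-1},n^{-k}\}.$$

Summing the two geometric series gives

$$\sum_k\varepsilon_k\le C_n''RT^{\sigma/2-1}\le RT^{\sigma-1}\qquad(T\ge T_*).$$

So at $g+RT^{\sigma-1}$, the cluster of every good level-$k$ box is $(\frac34,T_k)$-coherent in that box alone.

**Percolation.** Call a site $x$ *$k$-sound* if, for every $j\ge k$, all level-$j$ boxes centered within $5L_j$ of $x$ are good. By (5),

$$\mathbb P(x\text{ is not }k\text{-sound})\le121\sum_{j\ge k}p_j\le\tfrac14\,2^{-2^k}.\tag{7}$$

For a $k$-sound site and $j\ge k$, the nearest level-$j$ box is a retained child of the nearest level-$(j+1)$ box. The ring of the nearest level-$k$ box therefore surrounds $x$ and belongs to clusters of all higher levels.

Each site $y$ of this ring thus has correlation at least $\frac34\delta_0^2$ with arbitrarily distant sites. Pinning the distant sites can only increase this correlation, so $M_y\ge\frac34\delta_0^2$. The island of $x$ at level $\delta_0^2/2$ then has diameter at most $3L_k$. By (7), this diameter has all moments finite. ∎

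At fixed $\ell$ and $T$, $G\to1$ as $g\to\infty$. Theorem 1 with $\psi\equiv\frac12$ therefore shows that $g_c<\infty$.

## IV. The Superfluid Phase and the Quantum Phase Transition

### A. Location of the Transition

The criterion of Theorem 1 misses no part of the superfluid.

**Theorem 2.** *Suppose $g$ is superfluid and $g'>g$. Then there is $T(\ell)\to\infty$ such that $B(0,2\ell)$ is $(T,T^{0.99})$-good at $g'$, with probability tending to one.*

*The same conclusion holds under a weaker assumption at $g$: with probability tending to one, every $*$-path in $B(0,2\ell)$ of diameter at least $\ell^{1/200}$ contains a site with $M_x\ge\ell^{-1/200}$.*

The proof is in Appendix B. For example, $\mathbb E\,M_0^{-p}<\infty$ for one $p>400$ implies the weaker assumption, by a union bound.

Combining the two theorems, for any fixed $\sigma<0.01$,

$$g_c=\inf\big\{g+RT^{\sigma-1}\big\},\tag{8}$$

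where the infimum runs over all $(g,\ell,T,R)$ that satisfy the hypothesis of Theorem 1. The left side is defined by the infinite system with pinned boundaries. The right side involves only finite, isolated boxes.

### B. Superfluid

Consider the isolated sample $\Lambda=B(0,L)$. Put $\Phi=\sum_xe^{i\phi_x}$. Let $E_N$ be the lowest energy with $N$ added bosons, and let $\chi$ be the susceptibility per site to $-h\sum_x\cos\phi_x$.

**Theorem 3.** *Let $g>g_c$. With probability tending to one as $L\to\infty$, and for all $N$,*

$$\langle|\Phi|^2\rangle\ge cL^4,\qquad c\frac{N^2}{L^2}\le E_N-E_0\le C\frac{N^2}{L^2},\qquad cL^4\le\chi\le CL^4 .$$

*Now pin the outside sites at phase $0$ for $x_1<-L$, at phase $\vartheta$ for $x_1>L$, and at linearly interpolated phases in between. The ground state energy exceeds its value at $\vartheta=0$ by at least $c(1-\cos\vartheta)$.*

The phase is thus condensed, compressible and stiff all the way down to $g_c$.

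*Proof.* **Condensate.** By Theorem 2, the construction of Section III B is available at $g$. Choose $k$ with $2L_k\le L<2L_{k+1}$.

With probability tending to one, at least half of the points $z\in\ell\mathbb Z^2$ with $|z|<L_k/2$ are $0$-sound. This follows from the law of large numbers at each fixed level, together with (7) for the higher levels. Their rings all belong to the level-$k$ cluster at the origin. Since $G\ge0$ for all other pairs of sites, $\langle|\Phi|^2\rangle\ge cL^4$.

**Gap.** Multiply the ground state by $\Phi^N$. The ground state representation and log-convexity of moments give

$$E_N-E_0\le\frac{N^2\sum_xU_x}{g}\,\frac{\langle|\Phi|^{2N-2}\rangle}{\langle|\Phi|^{2N}\rangle}\le\frac{N^2\sum_xU_x}{g\langle|\Phi|^2\rangle}.$$

For the lower bound, put $Y=\sum_xU_x^{-1}$. In the sector of charge $N$,

$$\sum_xU_xn_x^2=\sum_xU_x\Big(n_x-\frac N{U_xY}\Big)^2+\frac{N^2}Y.$$

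By the diamagnetic inequality, the offsets cannot lower the energy below $E_0$. Hence $E_N-E_0\ge N^2/(gY)$.

**Susceptibility.** We have $\chi=|\Lambda|^{-1}\langle\Phi(H_g-E_0)^{-1}\Phi^\dagger\rangle$. The gap bounds this from above. Jensen's inequality and $\langle\Phi(H_g-E_0)\Phi^\dagger\rangle=g^{-1}\sum_xU_x$ bound it from below.

**Stiffness.** Fix a superfluid $g_1<g$ and the corresponding level $\delta$. Send current $1/L$ along each of the $L$ central rows, going around each island along its outer boundary. With probability tending to one, these detours avoid the top and bottom of the box.

A bond next to islands of diameter at most $d$ is used by at most $C(1+d)$ rows. Since $\mathbb E\,d^2<\infty$, the ergodic theorem bounds the energy of this flow by a constant.

At any coupling in $[g_1,g]$, let $r_x$ be the ratio of the twisted to the untwisted value of $\langle e^{i\phi_x}\rangle$. It equals $1$ on the left and $e^{i\vartheta}$ on the right. Thomson's principle gives $\sum|r_x-r_y|^2\ge c|1-e^{i\vartheta}|^2$, summed over the bonds carrying the flow. By (A2) and (A5), the $g$-derivative of the twist energy is at least $c\delta^4|1-e^{i\vartheta}|^2$. Integrate from $g_1$ to $g$. ∎

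Exponential decay at weak coupling [6] now implies $g_c>0$.

### C. Critical Point

Assume in this subsection that $\ln J$ has a density of finite Fisher information. This holds, for example, for a smooth density that is positive between its cutoffs and vanishes there as a cube. Take $p_*$ from Theorem 1 with $\sigma=1/10$, and let $\ell_1$ be a large constant. Define

$$\xi(g)=\inf\{\ell\ge\ell_1:\ B(0,2\ell)\text{ is }(\ell^{3/2},\ell^{1/4})\text{-good with probability}\ge1-p_*/2\}.$$

**Theorem 4.** *The length $\xi(g)$ is finite if and only if $g>g_c$. In that case $\xi(g)\ge c/(g-g_c)$ near $g_c$.*

In particular, the criterion fails at $g_c$ on every large scale, and $\nu\ge1$ for this length.

*Proof.* Let $g>g_c$. Run the RG with $\sigma=1/200$, ending at a coupling strictly below $g$. It gives

$$R_k\le CL_k^{\sigma/2},\qquad Z_k\ge cL_k^{2-\sigma/2},\qquad T_k\ge cL_k .$$

Apply Lemma 2 another $O(k)$ times with $\theta=k^{-2}$. This raises the lifetime to $L_k^{3/2}$ and keeps $q\ge\frac12$, at a cost in $g$ that tends to zero. Replacing $\psi$ by $\psi/\sqrt2$ restores $q=1$ and doubles the resistance. By (5), $\xi(g)<\infty$.

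Conversely, let $\ell=\xi(g)<\infty$. Theorem 1 gives $g\ge g_c/2$ if $\ell_1$ is large. We now use the argument of Chayes, Chayes, Fisher and Spencer [11].

Put $g'=g(1-c_1/\ell)$. The Hamiltonian $H_{g'}$ equals $g/g'$ times $H_g$ with each $J$ multiplied by $(g'/g)^2$. This shifts $O(\ell^2)$ independent variables $\ln J$ by $O(c_1/\ell)$. Finite Fisher information bounds the resulting total variation distance by $Cc_1$, which is below $p_*/2$ for small $c_1$.

So at $g'$ the box is $(\frac12\ell^{3/2},\ell^{1/4})$-good with probability at least $1-p_*$. Theorem 1 yields

$$g_c\le g-c_1g/\ell+C\ell^{-11/10}\le g-c/\ell .\qquad∎$$

### D. Glass–Superfluid Transition

Let $g_*$ be the supremum of the couplings at which the averaged equal-time correlation decays exponentially, uniformly in $\Lambda$. This marks the end of the Mott insulator and Mott glass. Theorem 3 gives $g_*\le g_c$.

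**Corollary.** *Suppose that at $g_*$, for some $y>0$ and along a sequence of scales with $T\to\infty$, boxes are $(T,T^{1-y})$-good with probability tending to one. Then $g_*=g_c$.*

*Proof.* Apply Theorem 1 with $\sigma=\min(y,1)/2$. ∎

The rest of this subsection is a scaling interpretation and is not proved. At criticality one expects $T\sim\ell^z$ and $\psi\sim\ell^{-\beta/\nu}$. If the amplitudes are not too broadly distributed, then $R\sim\ell^{2\beta/\nu}$ and

$$T/R\sim\ell^{\,z-2\beta/\nu}=\ell^{-\eta}.$$

The hypothesis of the Corollary then reads $\eta<0$. The Monte Carlo values $\eta=-0.3(1)$ [4] and $-0.52(4)$ [5] satisfy it, while the IPR value does not.

Theorem 1 also limits $T/R$ to about $1/(g_c-g)$ below $g_c$. At $\ell\sim(g_c-g)^{-\nu}$ this gives $\eta\ge-1/\nu$, or $\gamma\le2\nu+1$. The exponents of Ref. [5] obey this inequality.

## V. Conclusion

The percolation mechanism proposed by IPR holds as a theorem for arbitrary bounded disorder. The superfluid threshold equals the threshold (8) for percolation of isolated clusters. Above it, the RG errors are summable.

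Three questions remain open:

- We have not proved $g_*=g_c$ without the hypothesis of the Corollary.
- We have not excluded a nonzero $M$ below $g_c$. By Theorem 2, such a condensate would have to be cut by polynomially long chains of polynomially small amplitude.
- Theorem 4 concerns isolated samples, and does not show that the bulk $M$ vanishes at $g_c$.

## Appendix A: Correlation Inequalities

Discretize imaginary time with step $\delta\tau$ and make it periodic. The result is a classical XY model with couplings $gJ_{xy}\delta\tau$ on spatial bonds and $g/(2U_x\delta\tau)$ on temporal bonds. Its correlations converge to the ground state correlations when $\delta\tau\to0$ and then the period diverges. A pinned site is the limit of an infinite field.

We compare an unprimed system, with nonnegative couplings and fields along phase $0$, to a primed system. In the primed system the couplings and field strengths are nonnegative and no larger, and the fields may point in any direction. We use three known inequalities.

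- **(I1)** For integer vectors $p$, $|\langle e^{ip\cdot\phi}\rangle'|\le\langle\cos p\cdot\phi\rangle$ [12].
- **(I2)** Suppose both Cartesian components of all fields are nonnegative. Then products of $\cos\phi_X$ and products of $\sin\phi_X$ have nonnegative means. Two cosine products are positively correlated. A cosine product and a sine product are negatively correlated [13].
- **(I3)** Without fields, $G(x,y;\tau)$ decreases in $|\tau|$, up to half the period [14].

Inequality (I3) needs only symmetry under time reflection. Fold the system between two time slices and write mirror spins as $u\mp v$. The difference of the two correlations is $2\langle\cos(u_X-u_Y)\sin v_X\sin v_Y\rangle$. This is nonnegative term by term when the Boltzmann weights of the bonds within each half are expanded.

**New bounds.** Put $m_X=\langle e^{i\phi_X}\rangle$ and $D(X,Y)=G(X,Y)-G'(X,Y)$, where $G(X,Y)=\langle\cos(\phi_X-\phi_Y)\rangle$. We claim the following. Without fields,

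$$\mathrm{Cov}\big(\cos(\phi_A-\phi_B),\cos(\phi_X-\phi_Y)\big)\ge\tfrac12\Big(\sqrt{G(A,X)G(B,Y)}-\sqrt{G(A,Y)G(B,X)}\Big)^2.\tag{A1}$$

For any pair of systems as above,

$$|m_Xm'_Y-m_Ym'_X|^2\le2D(X,Y).\tag{A2}$$

If the primed fields also point along phase $0$,

$$|G(A,X)G'(A,Y)-G(A,Y)G'(A,X)|^2\le2D(X,Y).\tag{A3}$$

These are quantitative forms of the principle that equal energies force equal correlations, due to Lebowitz for Ising spins and extended to rotors in Refs. [12,15].

*Proof.* Following Ginibre, take independent copies of the two systems and write $\phi=u-v$, $\phi'=u+v$. Matching terms of the two actions combine as

$$k\cos(p\cdot\phi)+k'\cos(p\cdot\phi'+\omega)=(k+k')\cos P_u\cos P_v+(k-k')\sin P_u\sin P_v,$$

where $P_u=p\cdot u+\omega/2$ and $P_v=p\cdot v+\omega/2$. Expanding the exponential shows that

$$Q(F,\tilde F)=\langle F(u)\tilde F(v)\rangle$$

is a positive semidefinite symmetric form on real functions. We apply Cauchy–Schwarz to it.

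For (A2) and (A3), take $F=\sin(u_X-u_Y)$, so that $Q(F,F)=D(X,Y)/2$. Direct substitution gives

$$Q\big(F,e^{i(v_X+v_Y)}\big)=\frac{m'_Xm_Y-m'_Ym_X}{2i}.$$

The squared $Q$-norms of the real and imaginary parts of this test function sum to $\langle\cos(\phi_X+\phi_Y)\rangle\le1$. This proves (A2).

The test function $\sin(v_X+v_Y-2v_A)$ has $Q$-norm at most one. Its overlap with $F$ is, up to sign, half the difference in (A3). This proves (A3).

For (A1), take identical copies and

$$F=\sin(u_A-u_B)\sin(u_X-u_Y),\qquad\tilde F=\cos(v_A+v_B-v_X-v_Y).$$

Put $P=G(A,X)G(B,Y)$ and $P'=G(A,Y)G(B,X)$. Then

$$Q(F,F)=\tfrac12\mathrm{Cov},\qquad Q(F,\tilde F)=\tfrac12(P-P'),\qquad Q(\tilde F,\tilde F)=\langle\cos(\phi_A+\phi_B-\phi_X-\phi_Y)\rangle .$$

By rotation invariance, the last quantity equals

$$4\langle\cos\phi_A\cos\phi_X\sin\phi_B\sin\phi_Y\rangle+4\langle\cos\phi_A\cos\phi_Y\sin\phi_B\sin\phi_X\rangle.$$

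By (I2) this is at most $P+P'$, which is the usual Gaussian inequality. Hence

$$\mathrm{Cov}\ge\frac{(P-P')^2}{2(P+P')}\ge\tfrac12\big(\sqrt P-\sqrt{P'}\big)^2.\qquad∎$$

**Continuous time.** All the ground states considered are real, so $\langle n_x\rangle=0$. Consequently, for $\tau\downarrow0$,

$$G(x,x;\tau)=1-\frac{U_x}g\tau+\frac{U_x^2}{2g^2}\big(1+4\langle n_x^2\rangle\big)\tau^2+o(\tau^2).$$

For two systems with the same $g$ and $U$, (I1) then gives $D_x:=\langle n_x^2\rangle-\langle n_x^2\rangle'\ge0$. Letting $Y\to X$ along the time direction in (A3) gives

$$|G\,\partial_\tau G'-G'\,\partial_\tau G|(x,x;\tau)\le2g^{-1}U_x\sqrt{D_x}.\tag{A4}$$

Suppose also that the two systems have the same bonds, and write $D_{xy}$ for $D$ on a spatial bond. Expanding the Boltzmann weights in Fourier series, whose coefficients are nonnegative, shows that $E_0'\ge E_0$. By the Hellmann–Feynman theorem,

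$$\partial_g(E_0'-E_0)=g^{-2}\sum_xU_xD_x+\sum_{\langle xy\rangle}J_{xy}D_{xy}.\tag{A5}$$

Every term on the right is nonnegative.

## Appendix B: From the Bulk Condensate to Isolated Clusters

We prove Theorem 2. A weak field first replaces the pinned boundary. We then remove the field, at so small an energy cost that some thin frame is almost unaffected.

Put $s=1/200$, $\delta=\ell^{-s}$ and $w=\lfloor\ell^{1/12}\rfloor$. Let $\lambda$ be the smallest even integer above $3\ell^s$. Write $\Lambda=B(0,2\ell)$, $\Lambda'=B(0,3\ell/2)$ and $\mathcal G=\{x:M_x(g)\ge\delta\}$.

For superfluid $g$, the weaker assumption of the theorem follows from a union bound. On the event in that assumption, every box $B(z,2\lambda)\subset\Lambda$ has a ring in $\mathcal G$. The rest of the argument is deterministic. Put $\varepsilon=(g'-g)/3$, allow constants to depend on $\varepsilon$, and take $\ell$ large.

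**1. Removing the boundary.** Add the field $-h\sum_{\Lambda'}\cos\phi_x$. Compare the system pinned outside $\Lambda$ at phase $0$ (unprimed) with the one pinned at $\pi/2$ (primed).

Rotate the unprimed ground state by an angle that rises from $0$ on $\Lambda'$ to $\pi/2$ outside $\Lambda$, with gradient $O(1/\ell)$. Terms linear in the gradient vanish by the symmetry $\phi\to-\phi$. Hence $0\le E_0'-E_0\le C$.

This difference increases in $g$, by (A5). It also increases in $h$, with derivative $\sum_{\Lambda'}(m_x-\mathrm{Re}\,m'_x)$. Average both derivatives over

$$[g,g+\varepsilon]\times[\ell^{-3/2},2\ell^{-3/2}].$$

At some point $(g_1,h)$ of this rectangle, they are at most $C$ and $C\ell^{3/2}$ respectively.

Put $r_x=\mathrm{Re}\,m'_x/m_x\le1$. Since $m_x\ge\delta$ on $\mathcal G$, (A2) and (A5) give

$$\sum_{\langle xy\rangle\subset\mathcal G\cap\Lambda'}(r_x-r_y)^2\le C\delta^{-4},\qquad\sum_{x\in\mathcal G\cap\Lambda'}(1-r_x)\le C\delta^{-1}\ell^{3/2}.\tag{B1}$$

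The primed boundary acts as a field along the second axis. By (I2), removing it increases $\langle\cos\phi_x\rangle$. So the *isolated* box with field $h$ has $\langle\cos\phi_x\rangle\ge r_xm_x$ at every coupling above $g_1$.

**2. Removing the field.** Now compare the isolated box with field $h$ (unprimed) and without it (primed). Their energies differ by at most $h|\Lambda'|\le C\ell^{1/2}$. By (A5), there is $g_2\in[g+\varepsilon,g+2\varepsilon]$ at which

$$\sum_xD_x+\sum_{\langle xy\rangle}D_{xy}\le C\ell^{1/2}.\tag{B2}$$

**3. Choosing a frame.** The annulus $\ell<|x|\le3\ell/2$ contains $\lfloor\ell/2w\rfloor$ disjoint square frames of width $w$. In one of them, each of the three sums in (B1) and (B2) is at most $Cw/\ell$ times its bound.

Let $\mathcal C\subset\mathcal G$ be the union of one ring from each box $B(z,2\lambda)$, $z\in\lambda\mathbb Z^2$, that lies in this frame. As in Section III B, $\mathcal C$ is connected and contains a ring of $\Lambda$.

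Each $x\in\mathcal C$ lies in a connected subset of $\mathcal C$ with $\lceil\ell^{3/4}\rceil$ sites. By the bounds in the frame, some site of this subset has $1-r\le C\delta^{-1}w\ell^{-1/4}$. By Cauchy–Schwarz, $r$ varies over the subset by at most $C\delta^{-2}w^{1/2}\ell^{-1/8}$. Both quantities tend to zero, so $r\ge\frac12$ on $\mathcal C$.

By (I2), the isolated box with the field therefore has $G\ge\delta^2/4$ between any two sites of $\mathcal C$, at all times.

Divide the centers $z$ into cyclically consecutive rectangular *blocks*, with sides of order $w$. The rings of a block form a connected set of at most $Cw^2$ sites. For sites $a,x$ of this set, follow the ratio $G'(A,X)/G(A,X)$, starting from its value $1$ at $X=A=(a,0)$. Move $X$ in time to $(a,w^{3/2})$, and then in space to $x$.

All $D_x$ and $D_{xy}$ in the frame are at most $Cw\ell^{-1/2}$. By (A3) and (A4), the ratio changes by at most

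$$C\delta^{-4}w^2\,(w\ell^{-1/2})^{1/2}\le C\ell^{\,1/50+5/24-1/4}\to0 .$$

Thus $G'(a,x;w^{3/2})\ge\delta^2/8$. The function equal to $\delta/3$ on the rings of one block is a $(1,w^{3/2})$-coherent cluster of the isolated box, with no field.

**4. Closing the ring.** Consider the cluster formed by an arc of $j$ consecutive blocks. Any two of its sites are joined through at most $Cjw/\lambda$ rings, each with at most $C\lambda^2$ sites. It contains at least $cj(w/\lambda)^2$ sites. Hence

$$R\le Cjw\ell^{3s},\qquad Z\ge cjw^2\ell^{-4s}.$$

For lifetimes $t$ of order $jw^{3/2}$,

$$R/t+t/Z\le Cw^{-1/2}\ell^{4s}\le C\ell^{-0.021}.\tag{B3}$$

Suppose all arcs of $j$ blocks have lifetime $jw^{3/2}$. Apply Lemma 1 once and Lemma 2 twice, with $\theta=(\ln\ell)^{-2}$. Then all arcs of $2j$ blocks have lifetime $2jw^{3/2}$.

After at most $\log_2\ell$ rounds the whole frame is covered, using two overlapping arcs in the last round. The factor $q$ stays above $\frac12$. The total increase of the coupling is at most $C(\ln\ell)^7\ell^{-0.021}<\varepsilon$.

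Finally, replace $\psi$ by $\psi/\sqrt2$. At coupling $g'$ the box has a $(1,T)$-coherent cluster containing a ring, where $T$ is of order $\ell w^{1/2}$. By (B3), its resistance is at most $C\ell^{-0.021}T\le T^{0.99}$. ∎
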